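# Superintegrable two-nucleon systems with short-range forces and integrals of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hamiltonians for two particles of spin ½ with short-range central, spin-spin, tensor and spin-orbit potentials that admit a nontrivial integral of motion. Short-range means decaying faster than every exponential. Neither the order nor the tensor type of the integral is restricted. There are four classes, each with an integral of order at most three. Three are elementary. The fourth allows a nonzero tensor force and depends on an arbitrary function and three constants.

## 1 Introduction

We study the integrals of motion of the two-nucleon Hamiltonian

$$H=-\Delta+V_C+V_S(\vec\sigma_1,\vec\sigma_2)+V_TS_{12}+V_{LS}(\vec S,\vec L).\tag{1.1}$$

The four potentials are smooth real functions of $r=|\vec x|>0$. We put $\hbar=1$, take the reduced mass to be $\frac12$, and write

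$$\vec n=\vec x/r,\quad \vec S=\tfrac12(\vec\sigma_1+\vec\sigma_2),\quad \vec J=\vec L+\vec S,\quad S_{12}=3(\vec\sigma_1,\vec n)(\vec\sigma_2,\vec n)-(\vec\sigma_1,\vec\sigma_2).$$

A function is *short-range* if it and each of its derivatives are $O(e^{-\mu r})$ as $r\to\infty$, for every $\mu$. Finite-range and Gaussian potentials are examples. We assume throughout that the potentials are short-range, and impose no condition at $r=0$. An *integral of motion* is a differential operator on $\mathbb R^3\setminus\{0\}$, with smooth $4\times4$ matrix coefficients, that commutes with $H$.

For particles of spin 0 and ½, second-order integrals were classified in [1, 2]. For two particles of spin ½, the known classifications concern first-order integrals that are scalars [3], pseudoscalars [4] or vectors [5]. Those papers allow long-range potentials and further terms of the Okubo–Marshak interaction [6]. Higher-order integrals, as well as axial vectors, tensors and pseudotensors, are listed as open problems in [4]. Here we settle all these cases at once for the short-range Hamiltonians (1.1).

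The proof examines the commutation relation where the potentials die out. There it reduces to its Born approximation, which can be solved algebraically in all orders. The use of scattering to restrict symmetries goes back to Coleman and Mandula [7]. The ladder operators that we use are the standard Darboux transformations, reviewed in [8].

In Section 2 we reduce the problem to radial operators. The determining equations are derived in Section 3 and solved in Section 4. The integrals are constructed in Section 5, and examples follow in Section 6. The classification is stated as Theorem 1 in Section 7.

## 2 Reduction to radial operators

### 2.1 Partial waves

Identify singlet wave functions with scalars and triplet wave functions with vector fields. Put

$$b_0=V_C-3V_S,\quad b=V_C+V_S+2V_T-V_{LS},\quad c=V_{LS},\quad t=-6V_T.\tag{2.1}$$

On triplets define $Z=1-2(\vec S,\vec n)^2$ and $\Lambda=(\vec S,\vec L)+\frac32$. Then $H=-\Delta+b_0$ on singlets, and on triplets

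$$H=-\Delta+b+c(\Lambda-\tfrac12)+\tfrac12t(1+Z).$$

Let $j\ge1$, $N=j(j+1)$, $s=\sqrt N$ and $Y=Y_{jm}$. The wave functions with total angular momentum $j$ split into a singlet, an uncoupled triplet and a coupled triplet *sector*. These are spanned by

$$\frac ur\,Y,\qquad \frac ur\,\vec LY,\qquad \frac{u_1}r\,\vec nY+\frac{u_2}{s}\,\vec\nabla Y,$$

with radial functions $u,u_1,u_2$. For $j=0$ only the singlet and the $u_1$ term occur.

In the uncoupled sector $Z=-1$ and $\Lambda=\frac12$. In the coupled sector

$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \Lambda=s\Sigma-\tfrac12Z,\qquad \Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

We also put $\Omega=Z\Sigma$, $\partial=d/dr$, $D_l=-\partial^2+l(l+1)/r^2$ and $v=c-2/r^2$. In the three sectors $H$ acts by

$$h_{\rm s}=D_j+b_0,\qquad h_{\rm u}=D_j+b,\qquad h_{\rm c}=D_j+b+v(\Lambda-\tfrac12)+\tfrac12t(1+Z).\tag{2.2}$$

Each of these has the form $h=h^0+W$, where $h^0$ is the free operator and $W$ is short-range.

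We call an integral *trivial* if, for all sufficiently large $j$, it preserves each sector and acts there as a polynomial in $H$ and $\vec J$. This covers all polynomials in $H$, $\vec J$ and $\vec S^{\,2}$.

Apply an integral of order $n$ to one partial wave and project onto another. The resulting *block* is an ordinary differential operator $X$ of order at most $n$ satisfying

$$\tilde hX=Xh,\tag{2.3}$$

where $h$ and $\tilde h$ are the two radial operators. We call any solution of (2.3) an *intertwiner*. The integral is trivial precisely when, for large $j$, its blocks between different sectors vanish and its other blocks are polynomials in $h$.

### 2.2 Free intertwiners

A dagger denotes the formal adjoint. The operators

$$Q_l=\partial-\frac{l+1}r,\qquad A=\partial+\frac{\Lambda-\frac12}r$$

satisfy

$$Q_l^\dagger Q_l=D_l,\quad Q_lQ_l^\dagger=D_{l+1},\quad A^\dagger A=D_j,\quad AA^\dagger=h_{\rm c}^0.\tag{2.4}$$

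Diagonalizing $\Lambda$ gives $h^0_{\rm c}\simeq D_{j-1}\oplus D_{j+1}$.

**Lemma 1.** Let $l,l'\ge0$ be integers, and let $X\ne0$ have order $n$ and satisfy $D_{l'}X=XD_l$. Then $|l-l'|\le n$. If $l=l'$ and $n\le2l$, then $X$ is a polynomial in $D_l$.

*Proof.* The leading coefficient of a solution is constant. The solutions of order at most $n$ therefore form a finite-dimensional space. Dilations preserve this space and act with different weights on the successive orders. It thus has a basis of homogeneous operators of distinct orders.

Such an operator of order $n$ acts by $Xr^z=q(z)r^{z-n}$, where $q$ is a polynomial and

$$\frac{q(z)}{q(z-2)}=\frac{(z-l-1)(z+l)}{(z-n-l'-1)(z-n+l')}.$$

Each parity class of integers contains one root of the numerator and one of the denominator. Since $q$ has no poles, the second root is not smaller than the first. Hence either $n-|l-l'|$ is even and nonnegative, or $n>l+l'$. Both assertions follow. ∎

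## 3 Determining equations for an integral of motion

### 3.1 The tail of the potentials

Fix $h=h^0+W$ and $\tilde h=\tilde h^0+\tilde W$, with $W,\tilde W$ not both identically zero. Put

$$M(r)=\sup_{\rho\ge r}\big(|W(\rho)|+|\tilde W(\rho)|\big),$$

and let $R\in(0,\infty]$ be the right endpoint of the support of $M$. If $R=\infty$, then $M$ decays faster than every exponential. If $R<\infty$, it vanishes at $R$ faster than every power of $R-r$.

Fix $r_0<R$. For $p=1,2$, let $I_p$ consist of the smooth functions $f$ on $(0,\infty)$ such that

$$|f^{(k)}(r)|\le C_{k,\eta}M(r)^{p-\eta}\qquad(r\ge r_0)$$

for all $k\ge0$ and $0<\eta<1$.

These spaces are stable under $\partial$, under $\int_r^\infty$, and under multiplication by elements of $\mathbb C[r^{\pm1},\log r]$. Also $I_1I_1\subset I_2$. On the quotient $F=I_1/I_2$ define

$$\mathsf Kf=\frac f{r^2}+\frac1{r^3}\int_r^\infty f,\qquad \mathsf E_j=j(j+1)\mathsf K-\frac14\partial^2.\tag{3.1}$$

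Note that $\mathsf Kg'=r^{-1}(g/r)'$.

**Lemma 2.**

(a) The entries of $W$ and $\tilde W$ lie in $I_1$, and they do not all vanish in $F$.

(b) For all $j,\kappa\in\mathbb C$, the operators $\mathsf E_j-\kappa$, $\ \kappa\mathsf K+r^{-1}\partial$ and $\mathsf K-\kappa$ are injective on $F$.

*Proof.* (a) Apply the Landau–Kolmogorov inequality
$$\|f^{(k)}\|_\infty\le C\|f\|_\infty^{1-k/m}\|f^{(m)}\|_\infty^{k/m}$$
on $[r,\infty)$, with $m$ large. This puts the entries in $I_1$. If all were in $I_2$, we would have $M\le CM^{3/2}$. That is impossible, since $M>0$ on $[r_0,R)$ and $M\to0$ at $R$.

(b) Suppose that one of the first two operators sends $f\in I_1$ into $I_2$. Then $(\int_r^\infty f,f,f')$, respectively $(\int_r^\infty f,f)$, satisfies a first-order linear system. Its coefficients are bounded with all derivatives on $[r_0,\infty)$, and its forcing term lies in $I_2$. The homogeneous solutions grow at most exponentially. Variation of constants from infinity therefore gives $f\in I_2$.

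For the third operator put $g=-\int_r^\infty f$ and $m=r^{-2}-\kappa$. Just to the left of $R$,
$$(\mathsf K-\kappa)f=m^{1/2}(m^{1/2}g)'.$$
The functions $m^{\pm1/2}$ and their derivatives are $O(M^{-\eta})$ for every $\eta>0$. Integration from $R$ shows that $(\mathsf K-\kappa)f\in I_2$ implies $g\in I_2$. ∎

**Lemma 3.** Every intertwiner $X$ has a unique *free limit* $X^0$, with coefficients in $\mathbb C[r^{\pm1},\log r]$, such that $X-X^0$ has short-range coefficients. Moreover:

(a) $\tilde h^0X^0=X^0h^0$, and the coefficients of $X-X^0$ lie in $I_1$.

(b) $X$ and $X^0$ have the same order and the same constant leading coefficient. In particular, $X^0=0$ implies $X=0$.

(c) If $X^0=Y^0p(h^0)$ for a differential operator $Y^0$ and a nonzero polynomial $p$, then $X=Yp(h)$, where $Y$ is an intertwiner with free limit $Y^0$.

*Proof.* Write $X=\sum_{i\le n}X_i\partial^i$. The coefficient of $\partial^{i+1}$ in (2.3) expresses $X_i'$ linearly through $X_{i+1},\dots,X_n$ and their derivatives. In particular $X_n'=0$.

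Descending induction gives $X_i=X_i^0+X_i^1$, where $X_i^1$ has entries in $I_1$ and the $X_i^0$ solve the free recursion in $\mathbb C[r^{\pm1},\log r]$. This ring contains no nonzero short-range function. Thus the decomposition is unique, and the remaining equation, the coefficient of $\partial^0$, also holds for $X^0$. This proves (a) and (b).

For (c) it suffices to treat $p(E)=E-E_0$. Divide: $X=Y(h-E_0)+P$, with $P$ of order at most one. The coefficients of $P$ are short-range. If $h\psi=E_0\psi$, then $P\psi=X\psi$ solves $\tilde h\chi=E_0\chi$ and decays faster than every exponential. Hence it vanishes. The Cauchy data of $\psi$ are arbitrary, so $P=0$. ∎

By Lemmas 1 and 3, an intertwiner of order $n$ changes $j$ by at most $n+2$. (If $W=\tilde W=0$, Lemma 1 applies directly.)

### 3.2 Dependence on angular momentum and energy

Let $\mathcal M=F[j]$, where $j$ is now an indeterminate. Make it a module over $\mathbb C[j,E]$ by letting $E$ act as $\mathsf E_j$. Give $j$ weight 1 and $E$ weight 2.

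The leading coefficient of $zG$ is obtained from that of $G$ by applying a nonzero polynomial in $\mathsf K$. Lemma 2 therefore gives

$$\deg(zG)=\deg z+\deg G\qquad(0\ne z\in\mathbb C[j,E],\ 0\ne G\in\mathcal M).\tag{3.2}$$

In particular, $\mathcal M$ is torsion-free.

**Lemma 4.** If $z,y\in\mathbb C[j,E]$ are coprime and $zG_1=yG_2$, then $G_1=yG$ and $G_2=zG$ for some $G\in\mathcal M$.

*Proof.* Choose polynomials $z_1,y_1$ with $z_1z+y_1y=p(j)\ne0$. Then $\tilde G=z_1G_2+y_1G_1$ satisfies $z\tilde G=pG_2$ and $y\tilde G=pG_1$.

At a root $j_0$ of $p$, at least one of $z(j_0,E)$ and $y(j_0,E)$ is a nonzero polynomial. Lemma 2(b) gives $\tilde G(j_0)=0$. Divide $p$ and $\tilde G$ by $j-j_0$ and repeat. ∎

Next consider quadratic forms in two symbols $u,u'$, with coefficients in $I_1[E]$. They are differentiated by the rule $u''=(N/r^2-E)u$. Define a linear map from these forms to $F$ by

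$$\langle fu^2\rangle_j=f,\qquad \langle fuu'\rangle_j=-\tfrac12f',\qquad \langle fu'^2\rangle_j=\mathsf E_jf+\tfrac12f''-\frac{Nf}{r^2},\tag{3.3}$$

and $\langle E\Phi\rangle_j=\mathsf E_j\langle\Phi\rangle_j$.

This map annihilates derivatives. For $(fu^2)'$ and $(fuu')'$ this is immediate. For the third form,

$$\langle(fu'^2)'\rangle_j=2\mathsf E_jf'+\tfrac12f'''-2N\mathsf Kf'=0.$$

The same three derivatives reduce any form to one of the type $fu^2$, with $f$ independent of $E$.

The substitution $u\mapsto Q_ju$ takes forms for $j+1$ to forms for $j$. It commutes with differentiation and with $E$. Computing $\langle f(Q_ju)^2\rangle_j$, we see that it induces on $\mathcal M$ the operator

$$(\mathsf TG)(j)=\Big(\mathsf E_j+\tfrac12\partial^2+\frac{j+1}r\partial\Big)G(j+1).\tag{3.4}$$

Thus $\mathsf T(z(j,E)G)=z(j+1,E)\mathsf TG$. The substitution $u\mapsto Q_{j-1}^\dagger u$ similarly induces an operator $\mathsf T_-$ that shifts $j$ the other way. By (2.4), $\mathsf T_-\mathsf T=E^2$.

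The operator $\mathsf T-E$ commutes with $E$ and raises the degree by at most one. If $G$ has leading term $j^mg$, it follows from (3.4) that

$$\mathsf T^kG=E^kG+k\,j^{m+2k-1}\mathsf K^{k-1}(m\mathsf K+r^{-1}\partial)g+\text{terms of lower degree}.\tag{3.5}$$

**Lemma 5.** If $k\ge1$ and $0\ne G\in\mathcal M$, then $G$ and $\mathsf T^kG$ are linearly independent over $\mathbb C[j,E]$.

*Proof.* Suppose otherwise. Let $\mathcal L$ consist of the elements of $\mathcal M$ that are linearly dependent on $G$. It is stable under $\mathsf T^k$. Applying $\mathsf T_-^k$ to the assumed relation shows that it is also stable under $\mathsf T_-^k$.

Replace $G$ by a nonzero element of $\mathcal L$ of least degree. Lemma 4 and (3.2) give $\mathcal L=\mathbb C[j,E]G$. Hence $\mathsf T^kG=yG$ and $\mathsf T_-^kG=y_-G$ for polynomials $y,y_-$, with
$$y(j-k,E)\,y_-(j,E)=E^{2k}.$$
So $y$ is a monomial in $E$, and comparison of leading terms gives $y=E^k$. The second term of (3.5) must then vanish, which contradicts Lemma 2(b). ∎

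We shall also use the following *specialization principle*. Consider finitely many linear equations in $\mathcal M$ for the coefficients of unknown polynomials in $E$ of bounded degree. They form a finite matrix with entries in $\mathbb C[j]$. For all but finitely many values of $j$, the kernel of this matrix is the specialization of its kernel over $\mathbb C(j)$.

### 3.3 The Born relation

Let $h$ have angular momentum $j$, and let $\tilde h$ have angular momentum $j+k$. Taking adjoints allows us to assume $k\ge0$.

Put $\mathcal A=1$ if $h$ is scalar and $\mathcal A=A$ if $h=h_{\rm c}$. Define $\tilde{\mathcal A}$ in the same way at $j+k$, and multiply it on the right by $Q_{j+k-1}\cdots Q_j$. If $d$ is the order of $\mathcal A$, then

$$h^0\mathcal A=\mathcal AD_j,\qquad \mathcal A\mathcal A^\dagger=(h^0)^d.$$

The same holds with tildes.

Let $X$ be an intertwiner of order at most $n$. If $j$ is large compared with $n$ and $k$, Lemma 1 gives

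$$\tilde{\mathcal A}^\dagger X^0\mathcal A=C(D_j),\tag{3.6}$$

where $C(E)$ is a matrix polynomial of degree bounded independently of $j$. Define the *Born matrices*, with entries in $F$, by

$$B=\langle(\mathcal Au)^\top W(\mathcal Au)\rangle_j,\qquad \tilde B=\langle(\tilde{\mathcal A}u)^\top\tilde W(\tilde{\mathcal A}u)\rangle_j.$$

**Lemma 6.** With $E$ acting as $\mathsf E_j$, we have

$$E^d\tilde BC=E^{\tilde d}CB.\tag{3.7}$$

*Proof.* Put $X^1=X-X^0$. By (2.3) and Lemma 3, the operator

$$\tilde WX^0-X^0W+\tilde h^0X^1-X^1h^0$$

has coefficients in $I_2$. Apply it to $\mathcal Au$ and multiply on the left by $(\tilde{\mathcal A}u)^\top$. The terms containing $X^1$ give a derivative. Modulo derivatives, $X^0$ can be moved to the left factor in the second term. Finally, (3.6) gives

$$E^{\tilde d}X^0\mathcal Au=\tilde{\mathcal A}C(E)u,\qquad E^d(X^0)^\top\tilde{\mathcal A}u=\mathcal AC(E)^\top u,$$

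where $(X^0)^\top$ is the formal transpose. Applying $\langle\cdot\rangle_j$ proves (3.7). ∎

## 4 Solution of the determining equations

Fix a bound on the order of the intertwiners. Only finitely many shifts $k$ then occur.

### 4.1 Two scalar sectors

Assume that $b_0\not\equiv0$, $b\not\equiv0$ and $b_0\not\equiv b$. Let $X\neq0$ intertwine two scalar radial operators, with $j$ large.

**Case I: $k=0$.** Here $X^0=C(D_j)$. Lemma 3(c) gives $X=YC(h)$ with $Y^0=1$, so $Y=1$ by Lemma 3(b). Hence $W=\tilde W$. The two sectors coincide, and $X$ is a polynomial in $h$.

**Case II: $k\ge1$.** By Lemma 2(b) we can cancel the nonzero polynomial $C$ in (3.7). If such an $X$ exists for infinitely many $j$, we obtain $\mathsf T^k\tilde W=E^kW$ in $\mathcal M$. The leading terms give $\tilde W=W$ in $F$. Lemma 5 then gives $W=\tilde W=0$ in $F$, contrary to Lemma 2(a).

Thus, for large $j$, the only intertwiners between scalar sectors are the trivial ones.

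### 4.2 The Born matrix of the coupled sector

Put $a=b-c+t$. Then

$$W=\begin{pmatrix}a&sc\\sc&b\end{pmatrix},\qquad Au=\begin{pmatrix}u'-u/r&su/r\\su/r&u'\end{pmatrix}.$$

The rules (3.3) give $B_{12}=sG_1$, where

$$G_1=Ec+\tfrac12c''-\frac{a'}r+\tfrac12\Big(\frac tr\Big)',\tag{4.1}$$

and

$$B_{11}-B_{22}=E(t-c)+\tfrac12(t-c)''+\frac{a'}r-\frac{2Nt}{r^2}.$$

Put $g=\int_r^\infty t(\rho)\,d\rho/\rho$. Since $\mathsf K(t-g)=t/r^2$, we find

$$B_{11}-B_{22}+G_1=2EG_0,\qquad G_0=g-\tfrac12t=\frac{(r^2g)'}{2r}.\tag{4.2}$$

The traceless part of $B$ is therefore

$$B^\circ=EG_0\,Z+G_1\Lambda.\tag{4.3}$$

Here $G_0\in F$ and $\deg G_1\le2$.

If $W\not\equiv0$, then $G_0$ and $G_1$ do not both vanish in $\mathcal M$. Indeed, $G_0=0$ gives $t=0$ in $F$. The coefficient of $j^2$ in $G_1=0$ gives $c=0$, and the remaining terms give $a=0$. This contradicts Lemma 2(a).

### 4.3 Coupled sectors with the same $j$

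Assume $W\not\equiv0$. Suppose that, for infinitely many $j$, an operator $X$ of bounded order commutes with $h=h_{\rm c}$ and is not a polynomial in $h$.

Its matrix $C$ is not scalar. Otherwise (3.6) would give $X^0h^0=C(h^0)$. Lemma 3(b) would then give $Xh=C(h)$, making $X$ a polynomial in $h$.

Equation (3.7) reads

$$EG_0\,[Z,C]+G_1[\Lambda,C]=0.\tag{4.4}$$

The matrices $Z$ and $\Lambda$ generate all $2\times2$ matrices, so this relation is nontrivial. By the specialization principle, $G_0$ and $G_1$ are linearly dependent over $\mathbb C[j,E]$. There are two cases.

**Case I: $G_0=0$.** Then $G_1\ne0$. For large $j$, Lemma 2(b) shows that $C$ commutes with $\Theta=\Lambda$. Put $X_*^0=\Lambda$.

**Case II: $G_0\ne0$.** Write $zG_1=\theta G_0$ with $z,\theta$ coprime. By Lemma 4, $G_0$ is divisible by $z$. It has degree zero, so $z$ is constant by (3.2), and we may take $z=1$. Then $\deg\theta\le2$.

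Both $G_0$ and $G_1$ are real and invariant under $j\mapsto-j-1$. Therefore

$$\theta=\alpha N+\beta E+\gamma,\qquad \alpha,\beta,\gamma\in\mathbb R.\tag{4.5}$$

By (4.4), $C$ commutes with $\Theta=EZ+\theta\Lambda$. Put

$$X_*^0=AZA^\dagger+(\alpha N+\beta h^0+\gamma)\Lambda.\tag{4.6}$$

In both cases $\Theta$ is a nonscalar $2\times2$ matrix. Hence $zC=p+q\Theta$ for polynomials $z,p,q$ in $E$, with $z,q\neq0$. Since $A\Theta(D_j)A^\dagger=h^0X_*^0$, equation (3.6) gives

$$X^0h^0z(h^0)-p(h^0)=X_*^0\,q(h^0).$$

Lemma 3(c) now provides an operator $X_*$ that commutes with $h$ and has free limit $X_*^0$.

In Case I, $X_*$ has order zero and equals $\Lambda$. Since $[h,\Lambda]=\frac12t[Z,\Lambda]$, this forces $t\equiv0$ on the whole half-line.

In Case II we can write

$$X_*=(Z+\beta\Lambda)h+X_1\partial+Y.$$

Put $\kappa=\alpha N+\gamma$. Expansion of (4.6) shows that the free limits of $X_1$ and $Y$ are

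$$\frac{2s}r\,\Omega\qquad\text{and}\qquad\frac{s\Omega-s\Sigma-2NZ}{r^2}+\kappa\Lambda.\tag{4.7}$$

Write $h=-\partial^2+U$, where

$$U=\frac N{r^2}+w+\tfrac12(t-v)Z+sv\Sigma,\qquad w=b+\tfrac12(t-v).$$

The condition $[h,X_*]=0$ is equivalent to the three equations

$$2X_1'=-[U,Z+\beta\Lambda],\qquad 2Y'=[U,X_1]-X_1'',\tag{4.8}$$

$$[U,Z+\beta\Lambda]U-X_1U'-Y''+[U,Y]=0.\tag{4.9}$$

We have $[Z,\Sigma]=2\Omega$, $[Z,\Omega]=2\Sigma$ and $[\Sigma,\Omega]=-2Z$. The solution of (4.8) with the limits (4.7) is therefore

$$X_1=s\xi\Omega,\qquad Y=-\tfrac12s\xi'\Omega+sy_1\Sigma+Ny_2Z+\kappa\Lambda,\tag{4.10}$$

where

$$\xi=\frac2r-\int_r^\infty\Big(c-\frac\beta2t\Big),\qquad y_1=-\frac12\int_r^\infty\xi(t-v),\qquad y_2=\int_r^\infty\xi v.\tag{4.11}$$

Substitute (4.10) into (4.9). The scalar, $\Sigma$ and $Z$ components vanish identically. The $\Omega$ component, divided by $s$, is

$$-2\xi'\Big(\frac N{r^2}+w\Big)-\xi\Big(\frac N{r^2}+w\Big)'+\tfrac12\xi'''+(t-v)y_1-2Nvy_2+\kappa t=0.$$

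This is affine in $N$ and holds for infinitely many $j$. It therefore splits into

$$\frac2r\Big(\frac\xi r\Big)'+2vy_2=\alpha t,\tag{4.12}$$

$$\tfrac12\xi'''-2w\xi'-w'\xi+(t-v)y_1+\gamma t=0.\tag{4.13}$$

Conversely, (4.12) and (4.13) imply $[h,X_*]=0$ for every $j$.

### 4.4 The remaining blocks

Assume now that $t\not\equiv0$ and that (4.12)–(4.13) hold for no real $\alpha,\beta,\gamma$. By Section 4.3, for large $j$ every operator of bounded order that commutes with $h_{\rm c}$ is a polynomial in $h_{\rm c}$. In particular, its leading coefficient is scalar.

**Case I: a scalar and a coupled sector.** Let $X\ne0$ map the first to the second. Then $XX^\dagger$ commutes with $h_{\rm c}$, and its leading coefficient has rank one. This is impossible for large $j$. The opposite direction follows by taking adjoints.

**Case II: coupled sectors with $k\ge1$.** Suppose a nonzero intertwiner $X$ exists for infinitely many $j$. Since $X^\dagger X$ is a polynomial in $h_{\rm c}$, the leading coefficient of $X$ is invertible. Hence $\det C\ne0$.

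Conjugate each Born matrix by its own matrix $\mathrm{diag}(1,s)$. Its entries then lie in $\mathcal M$, and $\Lambda$ is replaced by

$$\hat\Lambda_j=\begin{pmatrix}-\frac12&N\\1&\frac12\end{pmatrix}.$$

Let $\mathbb K=\mathbb C(j,E)$. By the specialization principle, the transformed equation (3.7) has a solution $\hat C\in GL_2(\mathbb K)$. Taking traceless parts over $\mathcal M\otimes\mathbb K$ gives

$$E(\mathsf T^kG_0)Z+(\mathsf T^kG_1)\hat\Lambda_{j+k}=E^k\,\hat C\big(EG_0Z+G_1\hat\Lambda_j\big)\hat C^{-1}.\tag{4.14}$$

If $G_0$ and $G_1$ span a line over $\mathbb K$, then (4.14) shows that $\mathsf T^k$ preserves this line. This contradicts Lemma 5.

Otherwise they are independent, by Section 4.2. Apply to (4.14) linear functionals dual to $G_0$ and $G_1$. It follows that $\hat C$ conjugates the plane spanned by $Z,\hat\Lambda_j$ to the plane spanned by $Z,\hat\Lambda_{j+k}$.

On the first plane the quadratic form $-\det$ is equivalent to $x_1^2+j(j+1)x_2^2$. Comparing discriminants, we find that

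$$j(j+1)(j+k)(j+k+1)$$

is a square in $\mathbb K$. This is false, because $j=0$ is a simple root.

Both kinds of blocks therefore vanish for large $j$.

## 5 Discussion of results

The cases set aside in Section 4 all have nontrivial integrals. Each operator below is understood to vanish on the spin subspace on which it is not specified.

**The case $t\equiv0$.** The operator $(\vec S,\vec L)$ is an integral. It is not scalar on the coupled sectors.

**The case $b_0\equiv b$.** The map $f\mapsto\vec Lf$ from singlets to triplets is an integral.

**The cases $b_0\equiv0$ and $b\equiv0$.** Let $p_3=-i\partial/\partial x_3$. If $b_0\equiv0$, then $p_3$ on singlets is an integral. If $b\equiv0$, then

$$\vec\psi\mapsto\vec L\,p_3(\vec L,\vec\psi)$$

on triplets is an integral, because $(\vec L,\cdot)$ annihilates the coupled sectors. Both operators change $j$.

**Solutions of (4.12)–(4.13).** On triplets put $\Gamma=\Lambda+\frac12Z$ and

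$$\mathcal X=(Z+\beta\Lambda)H+Z\Gamma\Big(\xi\partial_r+\frac\xi r-\frac{\xi'}2\Big)+y_1\Gamma+y_2Z\Gamma^2+(\alpha\vec J^{\,2}+\gamma)\Lambda.\tag{5.1}$$

In the coupled sectors $\Gamma=s\Sigma$, so $\mathcal X$ acts as $X_*$. In the uncoupled sectors and at $j=0$ we have $\Gamma=0$, so $\mathcal X$ acts as a polynomial in $H$. Thus $[H,\mathcal X]$ annihilates every partial wave, and hence vanishes.

The integral (5.1) is nontrivial because $Z+\beta\Lambda$ is not scalar. Its order is at most three, and it equals two when $\alpha=\beta=0$.

## 6 Examples with a tensor force

### 6.1 Integration of the equations

Put $\tau=\int_r^\infty\xi t$. Equations (4.11) give

$$y_2=\tfrac12(\beta\tau-\xi^2),\qquad y_1=\tfrac12(y_2-\tau).$$

After multiplication by $\xi$, equations (4.12) and (4.13) integrate to

$$(\xi^2-\beta\tau)^2=\frac{4\xi^2}{r^2}+4\alpha\tau,\qquad \xi^2w=\tfrac12\xi\xi''-\tfrac14\xi'^2+y_1^2-\gamma\tau.\tag{6.1}$$

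The constants of integration vanish by the behaviour at infinity.

Conversely, fix $\alpha,\beta,\gamma$ and a real function $\tau\in C_c^\infty(0,\infty)$. If $\tau$ is small enough on a given support, the first equation in (6.1) has a smooth positive root $\xi$ close to $2/r$. For $\alpha=0$ this root is

$$\xi=r^{-1}+\sqrt{r^{-2}+\beta\tau}.$$

Define $w$ by the second equation in (6.1), and put

$$t=-\frac{\tau'}\xi,\qquad c=\xi'+\frac2{r^2}+\frac\beta2t,\qquad b=w-\tfrac12(t-v).\tag{6.2}$$

These potentials are smooth, vanish outside the support of $\tau$, and satisfy (4.12)–(4.13). The tensor force is nonzero whenever $\tau\not\equiv0$. The singlet potential $b_0$ is arbitrary.

### 6.2 Systems without spin-orbit interaction

For $\alpha=\beta=0$, take $\xi=2/r$ and $\tau=-4f/r$, where $f$ is any real short-range function. Then

$$c=0,\qquad t=2\Big(f'-\frac fr\Big),\qquad b=f^2-f'+\gamma rf.\tag{6.3}$$

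Any short-range $t$ is obtained by choosing $f=-\frac r2\int_r^\infty t\,d\rho/\rho$. Thus every short-range tensor force can be completed by a central potential to a system with a nontrivial second-order integral.

For $\gamma=0$, the triplet Hamiltonian (6.3) is the known supersymmetric operator on one-forms [9, 10]. With a matching singlet potential it occurs in system (9) of [4]. To our knowledge, the families with $(\alpha,\beta,\gamma)\ne(0,0,0)$ are new.

### 6.3 The mixing angle

For the potentials (6.2), $X_*$ coincides with its free limit both near the origin and near infinity. It preserves regular solutions, and it acts on incoming and outgoing waves by the same matrix $\Theta=EZ+\theta\Lambda$. The coupled-channel scattering matrix therefore commutes with $\Theta$.

In the basis $l=j\mp1$, which diagonalizes $\Lambda$, the scattering matrix is thus diagonalized by a rotation through an angle $\varepsilon_j$ with

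$$\tan2\varepsilon_j=\pm\frac{4E\sqrt{j(j+1)}}{(2j+1)^2\big(\alpha j(j+1)+\beta E+\gamma\big)-2E}.$$

The sign depends on the phase convention. This angle does not depend on the arbitrary function $\tau$.

## 7 Conclusions and outlook

We collect the results in the following statement.

**Theorem 1.** *Let the potentials in (1.1) be real, smooth on $(0,\infty)$ and short-range, and define $b_0,b,c,t$ by (2.1). Then $H$ has a nontrivial integral of motion of some finite order if and only if at least one of the following holds.*

1. *$t\equiv0$.*
2. *$b_0\equiv b$.*
3. *$b_0\equiv0$ or $b\equiv0$.*
4. *Equations (4.12)–(4.13) hold for some real $\alpha,\beta,\gamma$, with $\xi,y_1,y_2$ given by (4.11).*

*In every case there is a nontrivial integral of order at most three. In case 4 it is given by (5.1).*

*Proof.* Section 5 proves sufficiency and the bound on the order. Suppose that none of the four conditions holds, and consider an integral of any finite order. By Sections 4.1, 4.3 and 4.4, for all large $j$ its blocks between different sectors vanish, and its other blocks are polynomials in the radial Hamiltonian. The integral is therefore trivial. ∎

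The theorem does not cover Yukawa tails or long-range potentials. For a tail $e^{-\mu r}$, the operator $\mathsf E_j+\mu^2/4$ can have a kernel on $F$, so Lemma 2(b) fails and further families may exist. The quadratic spin-orbit and spin-momentum terms of [6] change the principal part of $H$ and are also not treated. Both extensions remain open.
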